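\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\row}{\mathrm{Row}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{Exponentially long rowmotion orbits\\ on products of three chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $q=a+b+c-1$ is prime, every rowmotion orbit of order ideals of $[a]\times[b]\times[c]$ has size $hq$ for some integer $h$. Patrias and Pechenik (2020) raised the problems of understanding which $h$ occur, bounding them, and explaining an apparent bias toward odd values. We prove that every positive integer occurs and that $h$ can be exponentially large in $q$. We also show that, for fixed $a\geq4$, the value of $h$ is even for almost all order ideals of $[a]\times[n]\times[n]$. The proofs rest on a family of order ideals on which the first-return map of rowmotion is built from Vershik's Pascal automorphism.
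\end{abstract}

\section{Introduction}

Rowmotion on a product of chains is one of the oldest actions studied in dynamical algebraic combinatorics \cite{BS,CF,SW}. Its orbits are well understood for two chains. For three chains, where order ideals are plane partitions in an $a\times b\times c$ box, the orbit sizes are tied to the number
\[
q=a+b+c-1,
\]
but they need not divide it. Dilks, Pechenik, and Striker \cite{DPS} introduced \emph{resonance} to account for the observation that the sizes are small multiples of divisors of $q$.

Patrias and Pechenik \cite{PP} proved the conjecture of Cameron and Fon-Der-Flaass \cite{CF} that, for prime $q$, every orbit has size $hq$ with $h$ an integer. In \cite[Remark 1.2]{PP} they asked which values of $h$ appear. They noted the lack of good upper bounds, and they reported a strong, unexplained experimental bias toward odd values. Our first main theorem shows that all values appear and that there is no subexponential upper bound.

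\begin{thm}\label{thm:binomial}
Let $k,m\geq0$. If $a\geq 2k+3$, $b\geq 2m+3$ and $c\geq 2k+2m+3$, then rowmotion on $J([a]\times[b]\times[c])$ has an orbit of size exactly
\[
\binom{k+m}{k}\,q.
\]
In particular:
\begin{enumerate}
\item for every $h\geq1$ and every $q\geq4h+8$, prime or not, some box with $a+b+c-1=q$ has an orbit of size $hq$;
\item for $n\geq3$, there is an orbit in $J([n]\times[n]\times[n])$ of size at least $2^{n/2-3}$.
\end{enumerate}
\end{thm}

The other two theorems concern boxes in which one side is fixed. Already a side of length $4$ rules out a polynomial bound.

\begin{thm}\label{thm:four}
If $h$ is a positive integer that is odd or divisible by $6$, then $J([4]\times[b]\times[c])$ has a rowmotion orbit of size $hq$ for all sufficiently large $b$ and $c$. For all sufficiently large $n$, there is an orbit in $J([4]\times[n]\times[n])$ of size at least $\exp\big(0.8\sqrt{n\ln n}\big)$.
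\end{thm}

For any $q$, define the \emph{multiplier} $h(I)$ of an order ideal $I$ to be the least $h\geq1$ with $\row^{hq}(I)=I$. It divides the size of the orbit of $I$, and it equals $h$ when that size is $hq$. The next theorem shows that the bias toward odd values is reversed in long boxes.

\begin{thm}\label{thm:typical}
Fix $a\geq4$, and choose $I\in J([a]\times[n]\times[n])$ uniformly at random. With probability tending to $1$ as $n\to\infty$, the multiplier $h(I)$ is divisible by every positive integer $d\leq\frac{\log_2 n}{30a}$. In particular, almost all order ideals have an even multiplier.
\end{thm}

Our method comes from the work of Lafreni\`ere, Lewis, McNicholas, Striker, and Welch \cite{LLMSW} on interval-closed sets of $[2]\times[n]$. They sort configurations into a few types that drift under rowmotion until they meet a boundary. They then obtain their quadratic orbits from the first-return map to a small family, viewed as a permutation weighted by return times. We apply this plan to order ideals of three chains. Here the drifting object is a single defect in a tableau, and the boundary it meets is a lattice path inside the tableau. Each collision advances the path by one step of a counter.

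We next fix definitions and compare our theorems with earlier results. Write $[n]$ for the chain $1<\dots<n$ and $J(P)$ for the set of order ideals of a finite poset $P$.

\begin{definition}
For $I\in J(P)$, the \emph{rowmotion} $\row(I)$ is the order ideal generated by the minimal elements of $P\setminus I$.
\end{definition}

We work throughout with an equivalent action on tableaux. Boxes of the $a\times b$ rectangle are indexed as in a matrix, and a box \emph{covers} the boxes immediately above it and immediately to its left.

\begin{definition}\label{def:kpro}
Let $\Inc^q(a\times b)$ be the set of \emph{increasing tableaux}: fillings of the rectangle by elements of $[q]$ that strictly increase along rows and down columns. The involution $\tau_k$ exchanges the values $k$ and $k+1$ in every box that contains one of them and is not adjacent to a box containing the other. \emph{$K$-promotion} is the map $\partial=\tau_{q-1}\circ\dots\circ\tau_1$.
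\end{definition}

$K$-promotion was introduced in \cite{Pec14} using the $K$-jeu de taquin of \cite{TY}. The form given here is from \cite[Section 2.3]{DPS}.

\begin{thm}[{\cite[Theorem 4.4]{DPS}}]\label{thm:DPS}
There is a bijection from $J([a]\times[b]\times[c])$ to $\Inc^{a+b+c-1}(a\times b)$ that carries $\row$ to $\partial$.
\end{thm}

We therefore also speak of the multiplier $h(T)$ of a tableau. All multipliers equal $1$ when some side of the box is at most $2$ \cite{BS,CF}. The same statement for a side of length $3$ is \cite[Conjecture 4.12]{DPS}; given that statement, the side length $4$ in Theorems~\ref{thm:four} and~\ref{thm:typical} cannot be lowered. For arbitrary boxes, the main known constraints are the following two. Neither is needed in our proofs.

\begin{thm}[{\cite{Pec17}}]\label{thm:frame}
For $T\in\Inc^q(a\times b)$, the tableaux $T$ and $\partial^qT$ agree in their first and last rows and columns.
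\end{thm}

\begin{thm}[{\cite{PP}}]
No rowmotion orbit in $J([a]\times[b]\times[c])$ has size coprime to $q$.
\end{thm}

In the other direction, individual long orbits were known. An orbit of size $3\cdot12$ appears in \cite[Figure 1]{DPS}, and one of size $47\cdot26$ appears in \cite{Pec17}; see also \cite{PPS}. To our knowledge, it had not been proved that multipliers are unbounded. Our family was found by extrapolating from the first of these examples.

Section~\ref{sec:global} gives a description of $K$-promotion suited to computing with whole families of tableaux. Section~\ref{sec:orbits} constructs the orbits and proves Theorems~\ref{thm:binomial}--\ref{thm:typical}. Section~\ref{sec:future} records what remains open.

\section{A global description of $K$-promotion}\label{sec:global}

Definition~\ref{def:kpro} is local, in that it treats one pair of values at a time. The next lemma gives the outcome in a single step. It restates the flow-path description of \cite{Pec14,DPS}, with terminology from \cite{PP}, and we include a proof for completeness.

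Let $T\in\Inc^q(a\times b)$ with $T(1,1)=1$. For a box $\alpha$, let $\mu(\alpha)$ be the least entry in a box covering $\alpha$, and set $\mu(a,b)=q+1$. Say that $\alpha$ \emph{points to} each box that covers it and has entry $\mu(\alpha)$. The \emph{stream-bed} of $T$ consists of $(1,1)$ and all boxes reached from it by following pointers.

\begin{lem}\label{lem:global}
If $T(1,1)=1$, then
\[
\partial T(\alpha)=\begin{cases}\mu(\alpha)-1&\text{if $\alpha$ is in the stream-bed of $T$,}\\ T(\alpha)-1&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Let $T^{(k)}=\tau_{k-1}\cdots\tau_1(T)$, and call a box \emph{active at stage $k$} if its entry in $T^{(k)}$ is $k$. Entries of $T^{(k)}$ larger than $k$ are those of $T$, and entries smaller than $k$ are final. Only $(1,1)$ is active at stage $1$.

Now apply $\tau_k$. An active box covered by an entry $k+1$ keeps the value $k$, which is final, and all other active boxes stay active. A box with entry $k+1$ becomes active if it covers an active box, and otherwise it receives the final value $k$.

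Thus a box $\alpha$ that is never active ends with the value $T(\alpha)-1$. A box $\alpha$ that becomes active stays so from stage $T(\alpha)$ through stage $\mu(\alpha)-1$. It ends with the value $\mu(\alpha)-1$, and it activates exactly the boxes to which it points.
\end{proof}

We will also use a symmetry that reverses time. For $T\in\Inc^q(a\times b)$, define $T^\dagger\in\Inc^q(b\times a)$ by
\[
T^\dagger(i,j)=q+1-T(a+1-j,\,b+1-i).
\]
This reflection exchanges the upper left and lower right corners and preserves the other two. Clearly $T^{\dagger\dagger}=T$.

\begin{lem}\label{lem:dagger}
We have $(\partial T)^\dagger=\partial^{-1}(T^\dagger)$.
\end{lem}

\begin{proof}
The reflection preserves adjacency of boxes, so $(\tau_kT)^\dagger=\tau_{q-k}(T^\dagger)$. Hence $(\partial T)^\dagger=\tau_1\circ\dots\circ\tau_{q-1}(T^\dagger)$.
\end{proof}

\section{Rowmotion orbits of order ideals of $[a]\times[b]\times[c]$}\label{sec:orbits}

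In Subsection~\ref{ssec:catalog} we list seven types of tableaux and follow $K$-promotion through them (Lemma~\ref{lem:catalog}). This yields the first-return map in Subsection~\ref{ssec:return} (Theorem~\ref{thm:return}). We find cycles of this map in Subsections~\ref{ssec:binomial} and~\ref{ssec:four}. Subsection~\ref{ssec:insert} shows how to combine orbits and move them to larger boxes, and Subsection~\ref{ssec:proofs} deduces the main theorems.

\subsection{Seven types of tableaux and their images under $K$-promotion}\label{ssec:catalog}

In Subsections~\ref{ssec:catalog}--\ref{ssec:four} we assume that
\[
a,b\geq3\qquad\text{and}\qquad q=2a+2b-4,\quad\text{that is,}\quad c=a+b-3.
\]
We record a tableau by its \emph{offsets} $T(i,j)-2(i+j-2)$. All tableaux in our catalog have offset $1$ at $(1,1)$ and offset $0$ at $(a,b)$. We call these two boxes the \emph{ends}. In terms of offsets, Lemma~\ref{lem:global} reads as follows.
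\begin{itemize}
\item A box points to its covers of least offset.
\item A box of the stream-bed receives that least offset plus $1$, except that $(a,b)$ receives $0$.
\item Every other offset decreases by $1$.
\end{itemize}

Let $z$ be a word with $a-2$ ones and $b-2$ zeros. Set $p_1=1$ and $p_a=b-1$. For $2\leq i\leq a-1$, let $p_i-1$ be the number of zeros before the $(i-1)$st one of $z$. Divide the boxes other than the ends into a northeast and a southwest region,
\[
\N(z)=\{(i,j):j>p_i\},\qquad \So(z)=\{(i,j):j\leq p_i\}.
\]
Reading $0$ as a step right and $1$ as a step down, the word $z$ traces the border between the regions across the inner $(a-2)\times(b-2)$ rectangle. Apart from the ends, $\N(z)$ contains the first row and last column and is closed under moving up or right. Likewise, $\So(z)$ contains the first column and last row and is closed under moving down or left.

Let $G(z)$ have offset $0$ on $\N(z)$ and $1$ on $\So(z)$. Let $G'(z)$ have offset $1$ on $\N(z)$ and $0$ on $\So(z)$. These two tableaux are exchanged by $\partial$, and they serve as the background through which a defect will move.

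\begin{definition}\label{def:L}
For a binary word containing the factor $10$, write it uniquely as $0^x1^y\,10\,v$ with $x,y\geq0$, and set
\[
L(0^x1^y\,10\,v)=1^y0^x\,01\,v.
\]
Let $W_{a,b}$ be the set of words with $a-2$ ones and $b-2$ zeros that contain the factor $10$.
\end{definition}

The rule $L$ is Vershik's \emph{Pascal automorphism} \cite{Ver,MP}, applied to finite words.

Fix $w=0^x1^y10v\in W_{a,b}$ and put $s=y+2$. Then $x+3\leq b$ and $s\leq a-1$, and the word $w$ has $p_2=\dots=p_s=x+1<p_{s+1}$. For $3\leq j\leq x+3$, define a word and a column of boxes by
\[
w_j=0^{j-3}\,1^y\,0^{x+3-j}\,01\,v,\qquad Z_j=\{(i,j-1):2\leq i\leq s\}.
\]
Thus $w_3=L(w)$, and the word $w_j$ has
\begin{equation}\label{eq:pj}
p_i=j-2\ \text{ for }2\leq i<s,\qquad p_i\geq p_s=x+2\geq j-1\ \text{ for }i\geq s.
\end{equation}
Table~\ref{tab:types} defines the seven types. The offsets of $T_w$ are all $0$ or $1$, so $T_w\in\Inc^q(a\times b)$, and $T_w$ determines $w$. The regions of $w$ and $w_{x+3}$ differ only in the box $(s,x+2)$, which lies in $Z_{x+3}$. Hence
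\begin{equation}\label{eq:collision}
A_{x+3}=K_{x+3}.
\end{equation}

\begin{table}[htbp]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l}
Tableau & Background & Offsets that override the background & Range\\\hline
$T_w$ & $G(w)$ & $1$ at $(1,b)$ & \\
$A'_j$ & $G'(w)$ & $0$ at $(1,j)$ & $x+3\leq j\leq b$\\
$A_j$ & $G(w)$ & $-1$ at $(1,j)$ & $x+3\leq j\leq b$\\
$K_j$ & $G(w_j)$ & $-1$ at $(1,j)$, and $0$ on $Z_j$ & $3\leq j\leq x+3$\\
$K'_j$ & $G'(w_j)$ & $0$ at $(1,j-1)$, and $-1$ on $Z_j$ & $3\leq j\leq x+3$\\
$M(z)$ & $G(z)$ & first column $(1,0,-1,\dots,-1)$ & any $z$\\
$M'(z)$ & $G'(z)$ & last row $(2,\dots,2,1,0)$ & any $z$
\end{tabular}
\caption{The seven types of tableaux}\label{tab:types}
\end{table}

\begin{lem}\label{lem:catalog}
$K$-promotion acts on these tableaux as shown in Table~\ref{tab:moves}.
\end{lem}

\begin{table}[htbp]
\centering\renewcommand{\arraystretch}{1.25}
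\begin{tabular}{c|l|l|l}
Case & $T$ & Stream-bed, omitting the ends & $\partial T$\\\hline
1 & $T_w$ & $\N(w)\setminus\{(1,b)\}$ & $A'_b$\\
2 & $A'_j$ & $\So(w)$ & $A_j$\\
3 & $A_j$, $j\geq x+4$ & $\N(w)$ & $A'_{j-1}$\\
4 & $K_j$ & $\N(w_j)\setminus Z_j$ & $K'_j$\\
5 & $K'_j$, $j\geq4$ & $\So(w_j)\cup Z_j$ & $K_{j-1}$\\
6 & $K'_3$ & $\big(\So(w_3)\cup Z_3\cup\{(1,2)\}\big)\setminus\{(i,1):i\geq3\}$ & $M(L(w))$\\
7 & $M(z)$ & $\N(z)$, the first column, and the last row & $M'(z)$
\end{tabular}
\caption{The action of $K$-promotion}\label{tab:moves}
\end{table}

\begin{proof}
In each case, $\N$ and $\So$ denote the regions of the background word.

\medskip\noindent(Case 1: $T_w$)
Since $p_2=x+1\leq b-2$, the box $(2,b-1)$ lies in $\N$. The box $(1,1)$ and every box of $\N\setminus\{(1,b)\}$ have a cover of offset $0$. For $(1,b-1)$ and for the last column this is the box below, and otherwise it is the box to the right. So these boxes point to exactly their covers of offset $0$. Every box of offset $0$ is reached: from the left if it is in row $1$ or is $(2,b)$, and from above otherwise. Hence $\N\setminus\{(1,b)\}$ receives offset $1$, while $\So$ and $(1,b)$ drop to $0$.

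\medskip\noindent(Case 2: $A'_j$)
As $j\geq3$, the box $(1,1)$ points only to $(2,1)$. No box of $\So$ is covered by $(1,j)$, so each points to exactly its covers in $\So\cup\{(a,b)\}$, which have offset $0$. All of $\So$ is reached by going down column $1$ and then along the rows. Hence $\So$ receives offset $1$, the box $(1,j)$ drops to $-1$, and the rest of $\N$ drops to $0$.

\medskip\noindent(Case 3: $A_j$ with $j\geq x+4$)
The box $(1,j-1)$ points only to $(1,j)$. Every other box of $\N\cup\{(1,1)\}$ points to exactly its covers in $\N\cup\{(a,b)\}$, which have offset $0$. So all of row $1$ is reached. Each remaining box of $\N$ is reached from above, except for $(2,j-1)$. That box is reached from $(2,j-2)$, which lies in $\N$ because $j-2>x+1$. Hence $(1,j-1)$ receives offset $0$, the rest of $\N$ receives $1$, and $\So$ drops to $0$.

\medskip\noindent(Case 4: $K_j$)
By \eqref{eq:pj}, every box of $\N\setminus Z_j$ lies in row $1$ or in a column $\geq j$, and the first $j-2$ boxes of row $2$ have offset $1$. The box $(1,j-1)$ points only to $(1,j)$. So the stream-bed runs along row $1$ and does not leave it before column $j$. In columns $\geq j$, each box of $\N$ points to exactly its covers in $\N\cup\{(a,b)\}$, and all these boxes are reached from row $1$. Hence $(1,j-1)$ receives offset $0$ and the rest of $\N\setminus Z_j$ receives $1$. The column $Z_j$ drops to $-1$, and $\So\setminus Z_j$ drops to $0$.

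\medskip\noindent(Case 5: $K'_j$ with $j\geq4$)
The box $(1,1)$ points only to $(2,1)$. The boxes of $\So\cup Z_j$ with a cover of offset $-1$ are
\begin{equation}\label{eq:special}
(i,j-2)\ \text{ for }2\leq i\leq s\qquad\text{and}\qquad(i,j-1)\ \text{ for }2\leq i<s.
\end{equation}
The former point only to the right, and the latter only downward. Every other box of $\So\cup Z_j$ points to exactly its covers in $\So\cup\{(a,b)\}$, which have offset $0$. This includes $(s,j-1)$, since $(s+1,j-1)\in\So$ by \eqref{eq:pj}.

As $j-2\geq2$, the stream-bed goes down all of column $1$, and it then follows the rows through all of $\So\cup Z_j$. The boxes \eqref{eq:special} receive offset $0$, and the rest of $\So\cup Z_j$ receives $1$. The box $(1,j-1)$ drops to $-1$, and the rest of $\N\setminus Z_j$ drops to $0$. So rows $2,\dots,s-1$ now have offset $1$ exactly in the columns $\leq j-3$, and row $s$ has offset $1$ exactly in the columns $\leq x+2$ other than $j-2$. This is $K_{j-1}$.

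\medskip\noindent(Case 6: $K'_3$)
Now $(1,1)$ points to both $(1,2)$ and $(2,1)$. Each of these points only to $(2,2)$ and receives offset $0$. The rest of column $1$ is missed and drops to $-1$. The stream-bed descends column $2$, and then follows the rows $i\geq s$ through the rest of $\So$. As in Case 5, the boxes $(i,2)$ with $2\leq i<s$ receive offset $0$, and the boxes of $\So$ outside column $1$ receive $1$. All other boxes of $\N$ drop to $0$. This is $M(w_3)=M(L(w))$.

\medskip\noindent(Case 7: $M(z)$)
Again $(1,1)$ points to both $(1,2)$ and $(2,1)$. From $(1,2)$ the stream-bed fills $\N$, which receives offset $1$. For $2\leq i<a$, the box $(i,1)$ points only downward and receives offset $0$. The stream-bed then follows the last row, which receives $(2,\dots,2,1,0)$. The rest of $\So$ drops to $0$.
\end{proof}

\begin{example}\label{ex:0110}
Let $a=b=4$ and $w=0110$, so that $x=y=1$ and $L(w)=1001$. The rows of $T_w$ are $(1,2,4,7)$, $(3,5,6,8)$, $(5,7,8,10)$ and $(7,9,11,12)$. It differs in one entry from the first tableau of \cite[Figure 1]{DPS}. Writing $-$ for $-1$, the offsets of $T_w,\partial T_w,\dots,\partial^7T_w$ are
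\[
\underset{T_w}{\sm{1&0&0&1\\1&1&0&0\\1&1&0&0\\1&1&1&0}}\to
\underset{A'_4}{\sm{1&1&1&0\\0&0&1&1\\0&0&1&1\\0&0&0&0}}\to
\underset{A_4=K_4}{\sm{1&0&0&-\\1&1&0&0\\1&1&0&0\\1&1&1&0}}\to
\underset{K'_4}{\sm{1&1&0&1\\0&0&-&1\\0&0&-&1\\0&0&0&0}}\to
\]
\[
\underset{K_3}{\sm{1&0&-&0\\1&0&0&0\\1&0&1&0\\1&1&1&0}}\to
\underset{K'_3}{\sm{1&0&1&1\\0&-&1&1\\0&-&0&1\\0&0&0&0}}\to
\underset{M(1001)}{\sm{1&0&0&0\\0&0&0&0\\-&1&1&0\\-&1&1&0}}\to
\underset{M'(1001)}{\sm{1&1&1&1\\0&1&1&1\\0&0&0&1\\2&2&1&0}}.
\]
\end{example}

\subsection{The first-return map}\label{ssec:return}

Write $\rev(z)$ for the reversal of a word $z$, and $\overline z$ for the word with $0$ and $1$ exchanged. The map $L$ is a bijection from words containing $10$ to words containing $01$, and it preserves the number of each letter. Therefore
\[
H=\rev\circ L
\]
is a permutation of $W_{a,b}$. Definition~\ref{def:L} also gives
\begin{equation}\label{eq:Linv}
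L\big(\overline{L(w)}\big)=L(0^y1^x\,10\,\overline v)=1^x0^y\,01\,\overline v=\overline w .
\end{equation}

\begin{thm}\label{thm:return}
For every $w\in W_{a,b}$, we have $\partial^qT_w=T_{H^2(w)}$. If $w$ lies in a cycle of $H^2$ of length $h$, then the orbit of $T_w$ has size exactly $hq$.
\end{thm}

\begin{proof}
Let $z=L(w)$. By Lemma~\ref{lem:catalog} and \eqref{eq:collision}, the orbit of $T_w$ begins
\[
T_w\to A'_b\to A_b\to\dots\to A_{x+3}=K_{x+3}\to\dots\to K_3\to K'_3\to M(z)\to M'(z),
\]
with $A_j$ or $K_j$ appearing at time $2(b+1-j)$. Thus
\begin{equation}\label{eq:half}
\partial^{2b-2}T_w=M(z)\qquad\text{and}\qquad\partial^{2b-1}T_w=M'(z).
\end{equation}

We obtain the remaining steps by symmetry. For a word $u$, put $u^\dagger=\overline{\rev(u)}$. The reflection in the definition of $T^\dagger$ carries $\N(u)$ to $\N(u^\dagger)$ and $\So(u)$ to $\So(u^\dagger)$. Since $q=2a+2b-4$, passing from $T$ to $T^\dagger$ replaces each offset $e$ by $1-e$. Table~\ref{tab:types} and Case 1 of Lemma~\ref{lem:catalog} now give
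\begin{equation}\label{eq:sym}
M'(z)^\dagger=M(z^\dagger)\qquad\text{and}\qquad(\partial T_u)^\dagger=T_{u^\dagger}\ \text{ for }u\in W_{a,b}.
\end{equation}
Take $u=H^2(w)$. Then $u^\dagger=\overline{L(H(w))}$ lies in $W_{b,a}$, and \eqref{eq:Linv} gives $L(u^\dagger)=\overline{H(w)}=z^\dagger$. By \eqref{eq:half} for the shape $b\times a$,
\[
\partial^{2a-2}T_{u^\dagger}=M(z^\dagger).
\]
Applying $\dagger$, and using Lemma~\ref{lem:dagger} and \eqref{eq:sym}, we get $\partial^{-(2a-2)}(\partial T_u)=M'(z)$. Hence
\[
T_u=\partial^{2a-3}M'(z)=\partial^{2a+2b-4}T_w=\partial^qT_w.
\]

It remains to show that $q$ divides the orbit size. Consider the offset of the lower left box of $\partial^tT_w$. By Table~\ref{tab:types}, it is $0$ or $1$ for $0\leq t<2b-2$, and it is $-1$ for $t=2b-2$. For $2b-1\leq t<q$, we have $\partial^tT_w=(\partial^{\,q+1-t}T_{u^\dagger})^\dagger$ with $2\leq q+1-t\leq2a-2$, so the offset is $0$, $1$ or $2$. The same holds for each later block of $q$ steps. So the offset equals $-1$ exactly when $t\equiv2b-2\pmod q$, and $q$ divides the orbit size.
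\end{proof}

In agreement with Theorem~\ref{thm:frame}, all the tableaux $T_w$ have the same first and last rows and columns.

\subsection{Orbits of binomial size}\label{ssec:binomial}

The map $H^2$ applies the Pascal automorphism once at each end of a word. We get long cycles by keeping the two ends in step.

\begin{prop}\label{prop:binomial}
Let $k,m\geq0$, and let $u$ be a word with $k$ ones and $m$ zeros. Then the word $u\,10\,\rev(u)\in W_{2k+3,\,2m+3}$ lies in a cycle of $H^2$ of length $\binom{k+m}{k}$.
\end{prop}

\begin{proof}
Consider the $g=\binom{k+m}{k}$ words with $k$ ones and $m$ zeros. The map $L$ is injective, and it is defined on all of them except $0^m1^k$. Its image omits only $1^k0^m$. It has no cycles, because the last letter that it changes goes from $0$ to $1$. So these words can be listed as
\[
1^k0^m=u_1,\ u_2,\ \dots,\ u_g=0^m1^k,\qquad\text{with } L(u_i)=u_{i+1}\text{ for }i<g.
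\]
For $i<g$, the word $u_i$ contains $10$, so $L(u_iv)=u_{i+1}v$ for any $v$. Therefore
\[
u_i\,10\,\rev(u_i)\xrightarrow{\ H\ }u_i\,01\,\rev(u_{i+1})\xrightarrow{\ H\ }u_{i+1}\,10\,\rev(u_{i+1}).
\]
For $i=g$, we have $L(u_g\,10\,v)=u_1\,01\,v$ for any $v$. Therefore
\[
u_g\,10\,\rev(u_g)\xrightarrow{\ H\ }u_g\,10\,\rev(u_1)\xrightarrow{\ H\ }u_1\,10\,\rev(u_1).\qedhere
\]
\end{proof}

\begin{example}
For $k=m=1$, the cycle consists of $101001$ and $011010$. So $\partial^{16}$ exchanges the tableaux with entries
\[
\begin{bmatrix}1&2&4&6&9\\3&4&6&8&10\\5&7&8&10&12\\7&9&11&13&14\\9&11&13&15&16\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}1&2&4&6&9\\3&5&6&8&10\\5&7&8&10&12\\7&9&11&12&14\\9&11&13&15&16\end{bmatrix},
\]
and $J([5]\times[5]\times[7])$ has an orbit of size $32$.
\end{example}

\subsection{The orbits with four rows}\label{ssec:four}

When $a=4$, we can find every cycle of $H$. We pass to a second first-return map and weight it by return times, as in the proof of the theorem on quadratic orbits in \cite{LLMSW}. For $m\geq1$, define a permutation $\sigma_m$ of $\{0,1,\dots,m-1\}$ by
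\[
\sigma_m(x)=\begin{cases}x/2&\text{if $x$ is even,}\\ m-(x+1)/2&\text{if $x$ is odd.}\end{cases}
\]
This is division by $2$ modulo $2m-1$, up to sign. Give a cycle $X$ of $\sigma_m$ the weight $\wt(X)=\sum_{x\in X}(x+2)$.

\begin{prop}\label{prop:four}
The cycles of $H$ on $W_{4,m+2}$ correspond bijectively to the cycles $X$ of $\sigma_m$, and have lengths $\wt(X)$. For each $X$, rowmotion on $J([4]\times[m+2]\times[m+3])$ has an orbit of size $hq$, where $h=\wt(X)/\gcd(2,\wt(X))$.
\end{prop}

\begin{proof}
Write $\langle x,y,z\rangle$ for the word $0^x10^y10^z$, where $x+y+z=m$. All of these words except $\langle m,0,0\rangle$ lie in $W_{4,m+2}$. By Definition~\ref{def:L},
\[
H\langle x,y,z\rangle=\langle z,\,y-1,\,x+1\rangle\ \text{ if }y\geq1,\qquad
H\langle x,0,z\rangle=\langle z-1,\,x+1,\,0\rangle\ \text{ if }z\geq1.
\]
A positive middle coordinate decreases by $1$ at each step. So every cycle contains a word $e_x=\langle x,0,m-x\rangle$ with $0\leq x<m$, and the next word of this form after $e_x$ is $H^{x+2}(e_x)$. For $0\leq2t\leq x+1$, induction on $t$ gives
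\[
H^{2t+1}(e_x)=\langle m-x-1+t,\ x+1-2t,\ t\rangle .
\]
If $x$ is odd, take $t=(x+1)/2$. If $x$ is even, take $t=x/2$ and apply $H$ once more. In both cases $H^{x+2}(e_x)=e_{\sigma_m(x)}$, which proves the first statement. A cycle of $H$ of length $\ell$ breaks into cycles of $H^2$ of length $\ell/\gcd(2,\ell)$, so the second statement follows from Theorems~\ref{thm:DPS} and~\ref{thm:return}.
\end{proof}

\begin{table}[htbp]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c|c|c|c}
$m$ & 2&3&4&5&6&7&8&9\\\hline
$\wt(X)$ & 3&7&12&5, 13&25&33&7, 13, 22&23, 29\\
$h$ & 3&7&6&5, 13&25&33&7, 13, 11&23, 29
\end{tabular}
\caption{Multipliers from Proposition~\ref{prop:four}. The cycle $X=\{0\}$, which gives $h=1$, is omitted.}\label{tab:small}
\end{table}

\begin{cor}\label{cor:four}
\leavevmode
\begin{enumerate}
\item For odd $h\geq3$, there is an orbit of size $hq$ in $J\big([4]\times[\frac{3h-1}{2}]\times[\frac{3h+1}{2}]\big)$.
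\item For $d\geq1$, there is an orbit of size $6dq$ in $J([4]\times[7d-1]\times[7d])$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $t=h-2$ and $m=(3t+1)/2$. Then $\sigma_m(t)=t$, and this cycle has weight $h$. For (2), let $t=2d-1$ and $m=(7t+1)/2=7d-3$. Then $\sigma_m$ has the cycle $t\mapsto3t\mapsto2t\mapsto t$, of weight $6t+6=12d$.
\end{proof}

\subsection{Inserting one tableau into another}\label{ssec:insert}

From now on, $a$, $b$ and $q$ are arbitrary. We show that a rectangular tableau sitting inside another evolves independently of it. For standard tableaux, the persistence of such subtableaux under promotion is studied in \cite{CKRT}. The effect of inserting an unused label in an increasing tableau is treated in \cite{MaP}.

Encode $T\in\Inc^q(a\times b)$ by the word $C_1\cdots C_q$ whose letter $C_k\subseteq[a]$ is the set of rows containing $k$. For a word $U$ in such letters and $1\leq i<a$, let $d_i(U)$ be the number of letters containing $i$ minus the number containing $i+1$. A word encodes a rectangular increasing tableau with $a$ rows if and only if, for every $i$,
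\begin{itemize}
\item whenever a letter contains $i+1$, the prefix strictly before that letter has $d_i\geq1$, and
\item the whole word has $d_i=0$.
\end{itemize}
Call such words \emph{rectangular}. All their prefixes have $d_i\geq0$. We allow words in which every letter is $\varnothing$; these are fixed by $\partial$. For a rectangular word $U$, the length $|U|$ plays the role of $q$ in the definitions of $\partial U$ and $h(U)$.

\begin{lem}\label{lem:insert}
If $UV$ and $B$ are rectangular words, then so is $UBV$, and $h(UBV)=\lcm\big(h(UV),h(B)\big)$.
\end{lem}

\begin{proof}
The two conditions above show that $UBV$ is rectangular.

We first describe $\tau_k$ on words. Suppose that the letters in positions $k$ and $k+1$ are $C$ and $D$, and that they follow the prefix $Y$. An entry $k$ is horizontally adjacent to an entry $k+1$ exactly in the rows of $C\cap D$. There is a vertical adjacency between rows $i$ and $i+1$ exactly when
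\begin{equation}\label{eq:vertical}
i\in C,\qquad i+1\in D,\qquad d_i(YC)=1.
\end{equation}
So the effect of $\tau_k$ depends only on $C$, $D$ and the numbers $d_i(Y)$. If \eqref{eq:vertical} holds for no $i$, then $\tau_k$ simply replaces $CD$ by $DC$.

We claim that, for $0\leq t\leq|U|$,
\begin{equation}\label{eq:slide}
\partial^t(UBV)\text{ is the word }\partial^t(UV)\text{ with $B$ inserted after its first $|U|-t$ letters.}
\end{equation}
By induction it suffices to treat $t=1$. In both $UV$ and $UBV$, the first $|U|-1$ involutions turn $U$ into the same word $U'C$, where $C$ is a single letter. For $i\in C$ with $i<a$ we have $d_i(U'C)\geq1$. Indeed, $d_i(U')\geq1$ if $i+1\in C$, and otherwise $d_i(U'C)=d_i(U')+1$.

Now write $B=B_1DB_2$ with $D$ a letter. If $i\in C$ and $i+1\in D$, then $d_i(B_1)\geq1$, so $d_i(U'B_1C)\geq2$. Thus \eqref{eq:vertical} never holds as $C$ passes through $B$, and the next $|B|$ involutions produce $U'BCV$. Since $d_i(B)=0$, the remaining involutions act on $CV$ just as they do in $U'CV$. This proves \eqref{eq:slide}.

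Let $R=\partial^{|U|}(UV)$ and $B'=\partial^{|B|}B$. We apply \eqref{eq:slide} three times.
\begin{itemize}
\item First, $\partial^{|U|}(UBV)=BR$.
\item Regarding $R$ as inserted at the end of $B$, we get $\partial^{|B|}(BR)=RB'$.
\item Regarding $B'$ as inserted at the end of $R$, we find that $\partial^{|V|}(RB')$ is $\partial^{|UV|}(UV)$ with $B'$ inserted after its first $|U|$ letters.
\end{itemize}
So $\partial^{|UBV|}$ acts as $\partial^{|UV|}$ on the outer word and as $\partial^{|B|}$ on the inner word, and it preserves the place of insertion. The formula for $h(UBV)$ follows.
\end{proof}

\begin{cor}\label{cor:grow}
Suppose that some order ideal of $[a]\times[b]\times[c]$ has multiplier $h$. Let $a'\geq a$, $b'\geq b$ and $c'\geq c$, with at least one inequality strict. Then $J([a']\times[b']\times[c'])$ has an orbit of size exactly $h(a'+b'+c'-1)$.
\end{cor}

\begin{proof}
By induction and the symmetry of the three factors, we may assume that $(a',b',c')=(a,b,c+1)$. Take the word of a tableau in $\Inc^q(a\times b)$ with multiplier $h$. Insert one letter $\varnothing$ into a longest cyclic run of letters $\varnothing$, or anywhere if there is no such letter. By Lemma~\ref{lem:insert}, the resulting tableau in $\Inc^{q+1}(a\times b)$ has multiplier $h$.

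$K$-promotion shifts the positions of the letters $\varnothing$ cyclically by one \cite[Lemma 2.1]{DPS}. The new word has a unique longest cyclic run of these letters, and it also has nonempty letters. So its orbit size is a multiple of $q+1$, and hence equals $h(q+1)$.
\end{proof}

\subsection{Assembling the pieces: Proofs of Theorems~\ref{thm:binomial}, \ref{thm:four} and~\ref{thm:typical}}\label{ssec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
For $(a,b,c)=(2k+3,\,2m+3,\,2k+2m+3)$, combine Theorem~\ref{thm:DPS}, Theorem~\ref{thm:return} and Proposition~\ref{prop:binomial}. Corollary~\ref{cor:grow} extends the result to all larger boxes.

For (1), take $k=1$, $m=h-1$ and $(a,b,c)=(5,\,2h+1,\,q-2h-5)$. For (2), take $k=m=\lfloor(n-3)/4\rfloor\geq(n-6)/4$. Since $\binom{2k}{k}\geq4^k/(2k+1)$ and $q\geq2k+1$, the orbit has size at least $4^k\geq2^{n/2-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
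The first statement follows from Corollaries~\ref{cor:four} and~\ref{cor:grow}, with the cycle $X=\{0\}$ of Proposition~\ref{prop:four} covering $h=1$.

For each odd prime $p$, Corollary~\ref{cor:four} gives a rectangular word with four rows, $(3p-1)/2$ columns, length $3p+3$ and multiplier $p$. Concatenate these words over all odd primes $p\leq y$, where $y=0.81\sqrt{n\ln n}$. By Lemma~\ref{lem:insert}, the result has multiplier $\prod p$. It corresponds to an order ideal of $[4]\times[b]\times[c]$ with
\[
b=\sum_p\frac{3p-1}{2}\qquad\text{and}\qquad c=-3+\sum_p\frac{3p+7}{2}.
\]
By the prime number theorem, $\ln\prod p\sim y$, and both $b$ and $c$ are asymptotic to
\[
\frac{3y^2}{4\ln y}\sim\frac32(0.81)^2\,n<0.99\,n.
\]
So for large $n$ we have $b,c<n$ and $\prod p\geq\exp(0.8\sqrt{n\ln n})$. Now apply Corollary~\ref{cor:grow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
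Here $q=2n+a-1$. By Theorem~\ref{thm:DPS}, we may work with the word of a uniformly random tableau in $\Inc^q(a\times n)$. By MacMahon's formula \cite[Section 7.21]{Sta}, the number of these words is
\begin{equation}\label{eq:macmahon}
\big|J([a]\times[n]\times[n])\big|=\prod_{i=0}^{a-1}\frac{\binom{2n+i}{n}}{\binom{n+i}{i}}
\geq\prod_{i=0}^{a-1}\frac{4^n}{(2n+1)(n+1)^i}\geq\frac{4^{an}}{(2n+1)^{a^2}}.
\end{equation}

Let $1\leq d\leq\frac{\log_2n}{30a}$. By Corollaries~\ref{cor:four} and~\ref{cor:grow}, some order ideal of $[a]\times[7d-1]\times[7d]$ has multiplier $6d$. Let $B_d$ be its rectangular word, which has length $\ell=a+14d-2$. Suppose that a rectangular word has the form $UB_dV$. Then $UV$ is rectangular, because $d_i(B_d)=0$ for every $i$. By Lemma~\ref{lem:insert}, the multiplier of $UB_dV$ is divisible by $d$.

It remains to show that few words avoid the factor $B_d$. There are $2^{aq}$ words of length $q$ in subsets of $[a]$. Considering $\lfloor q/\ell\rfloor$ disjoint windows of length $\ell$, we see that the number avoiding $B_d$ is at most
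\[
2^{aq}\big(1-2^{-a\ell}\big)^{\lfloor q/\ell\rfloor}\leq2^{a^2}4^{an}\exp\big(-2^{-a\ell}\lfloor q/\ell\rfloor\big).
\]
The bound on $d$ gives $2^{-a\ell}\geq2^{-a^2}n^{-7/15}$ and $\ell=O(\log n)$. Hence $2^{-a\ell}\lfloor q/\ell\rfloor\geq\sqrt n$ for large $n$, uniformly in $d$. Dividing by \eqref{eq:macmahon} and summing over $d$, the probability that some $B_d$ is avoided is at most
\[
(\log_2n)\,(4n+2)^{a^2}e^{-\sqrt n},
\]
which tends to $0$.
\end{proof}

\section{Open questions and further directions}\label{sec:future}

\subsection{The size of the largest orbit}

Our lower bounds do not match the upper bound $4^{an}$ obtained by counting all order ideals of $[a]\times[n]\times[n]$. For the cube, the largest orbit has size between $2^{n/2-3}$ and $4^{n^2}$. For fixed $a\geq4$ and large $n$, its size is between $\exp(0.8\sqrt{n\ln n})$ and $4^{an}$.

\begin{question}
Does $J([n]\times[n]\times[n])$ have orbits of size $2^{\Omega(n^2)}$? Is there a fixed $a$ for which $J([a]\times[n]\times[n])$ has orbits of size $2^{\Omega(n)}$?
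\end{question}

\subsection{Even multipliers}

Every multiplier occurs with $a=5$. With $a=4$, every positive integer divides some multiplier, but we have not realized every even value.

\begin{question}
Which even numbers are multipliers of order ideals of $[4]\times[b]\times[c]$? In particular, is $2$ one of them?
\end{question}

\begin{remark}
On any rectangle, $\partial^q$ is the square of a permutation, namely $K$-evacuation followed by rotation and complementation \cite[Section 2]{Pec17}. An even multiplier therefore requires a cycle of that permutation whose length is divisible by $4$. This may be one reason that odd values dominate small examples such as those in Table~\ref{tab:small}. Theorem~\ref{thm:typical} counts order ideals, so it weights each orbit by its size. We do not know whether most orbits have an even multiplier when each orbit is counted once.
\end{remark}

\end{document}
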